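\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}

\def\BB{{\mathbb B}}
\def\CC{{\mathbb C}}
\def\FF{{\mathbb F}}
\def\PP{{\mathbb P}}
\def\QQ{{\mathbb Q}}
\def\ZZ{{\mathbb Z}}
\def\Gm{{\mathbb G}_m}
\def\G{\Gamma}
\def\g{\gamma}
\def\ssm{\smallsetminus}
\def\mmu{\boldsymbol{\mu}}
\def\bs{\backslash}
\def\git{/\!\!/}
\def\Ecal{{\mathcal E}}
\def\Kcal{{\mathcal K}}
\def\Mcal{{\mathcal M}}
\def\Ocal{{\mathcal O}}
\def\Tcal{{\mathcal T}}
\def\Scal{{\mathfrak S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Mss}{\Mcal^{\rm ss}_4(g^1_3)}
\newcommand\aut{\operatorname{Aut}}
\newcommand\disc{\operatorname{disc}}
\newcommand\Sym{\operatorname{Sym}}
\newcommand\GL{\operatorname{GL}}
\newcommand\SL{\operatorname{SL}}
\newcommand\PGL{\operatorname{PGL}}
\newcommand\Un{\operatorname{U}}
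\newcommand\tr{\operatorname{tr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Trigonal curves of arithmetic genus 4]{A Baily-Borel compactification parametrizing trigonal curves of arithmetic genus 4}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Looijenga identified the moduli space of genus 4 curves with a $g^1_3$ with the complement of a divisor in a 9-dimensional ball quotient. We prove that the entire Baily-Borel compactification of this ball quotient is the good moduli space of a smooth stack of curves of arithmetic genus 4 with a $g^1_3$, the stability condition being that the discriminant is semistable. There are four cusps and we describe the curves that represent them.

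We also prove that the exchange of the two pencils of a genus 4 curve is an isometry of the ball quotient, that it is the only nontrivial holomorphic one, and that it is induced by a reflection which lies outside the Deligne-Mostow group. The quotient by this involution is Kond\=o's ball quotient, with Kond\=o's period map.
\end{abstract}

\maketitle

\section*{Introduction}
Eduard Looijenga showed in \cite{Lo} that the moduli space $\Mcal_4(g^1_3)$ of smooth complex genus four curves with a $g^1_3$ is the complement of a divisor in a ball quotient $\BB_{\G'}$. The latter covers, with degree $\frac12(3^{10}-1)$, the Deligne-Mostow ball quotient $\BB_\G$ of twelve points on a line. He proposed to look for a compactification by curves of arithmetic genus 4 with a $g^1_3$. He also drew attention to the involution that exchanges the two pencils of a curve: it fixes a totally geodesic divisor, and yet no element of $\G$ induces it.

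This paper has two aims. The first is to extend his isomorphism over the missing divisor and over the cusps. We introduce a smooth stack $\Mss$ of degree 3 maps from reduced connected curves of arithmetic genus 4 with planar singularities to a projective line, whose discriminant has multiplicities at most 6. We prove that its good moduli space is the Baily-Borel compactification of $\BB_{\G'}$ (Theorem \ref{thm:main}). Finite triple covers do not suffice for this, because they acquire moduli that are invisible to the discriminant when six branch points come together. We therefore keep the usual description of a triple cover by a cubic form on a sheaf of rank two, but allow that sheaf to have torsion. Geometrically, this lets a plane cubic appear as a fiber.

The second aim is to account for the involution. We show that $\G'$ has index two in its normalizer $\hat\G$, that $\hat\G$ is the projective unitary group of an explicit lattice, and that $\hat\G/\G'$ acts by exchanging the pencils (Theorem \ref{thm:involution}).

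The closest earlier work is that of Deopurkar \cite{De}, who constructed spaces of finite covers in which branch points may collide. We use his results throughout. The interior of the ball quotient and its toroidal compactification (Proposition \ref{prop:toroidal}) can be treated with them rather directly, so the new difficulty lies at the Baily-Borel cusps. The device of contracting a locus by adding curves with a torus action is familiar from the Hassett-Keel program \cite{AFSW}. More is known about Kond\=o's ball quotient \cite{Ko}, which is birational to $\Mcal_4$. Casalaina-Martin, Jensen and Laza \cite{CJL} related its Baily-Borel compactification to the Chow quotient of canonical curves by a birational map, which is resolved by blowing up one point. Ascher, DeVleming, Liu and Wang (\cite{ADLW}, Thm.\ 6.16; see also \cite{ADLLZ}) identified that compactification with a moduli space of Calabi-Yau surface pairs. Compactifications by stable surface pairs are studied in \cite{DH} and \cite{ADH}. None of these results is used here.

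Let us finally comment on Kond\=o's period map. It is noted in \cite{Lo} that the two pencils of a general curve define different points of $\BB_\G$, and the two period maps are for that reason regarded there as different. We find that Kond\=o's is precisely the quotient of Looijenga's by $\hat\G/\G'$. The two points differ because $\hat\G$ is not contained in $\G$. That Kond\=o's group is commensurable with $\G$ was already shown in \cite{Ko}, and Yu and Zheng \cite{YZ1}, \cite{YZ2} obtain such commensurabilities from the two fibrations of a cyclic cover of $\PP^1\times\PP^1$. Our Lemma \ref{lemma:fubini} is a metric form of that idea.

\section{The ball quotient and the Hurwitz space}\label{sect:review}
In this section we fix notation and state the known results on which we build. We work over $\CC$, and a point is always a $\CC$-point.

\subsection*{The Eisenstein lattice}
Put $\tau=e^{\pi\sqrt{-1}/3}$, $\Ecal=\ZZ[\tau]$ and $\theta=\sqrt{-3}$. Let $L$ be the free $\Ecal$-module on $a_1,\dots,a_{10}$ with the hermitian form $h$, linear in the first variable, for which
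\[
h(a_i,a_i)=-3,\qquad h(a_i,a_{i+1})=\theta,\qquad h(a_i,a_j)=0\ \text{ if } |i-j|>1.
\]
It has signature $(1,9)$, and $\theta^{-1}h$ is $\Ecal$-valued and unimodular. In particular $h(x,x)\in3\ZZ$ for all $x\in L$, and $\theta^{-1}h$ induces a nondegenerate symplectic form on the $\FF_3$-vector space $L/\theta L$. A \emph{root} is a vector $a\in L$ with $h(a,a)=-3$. It defines the \emph{triflection} $s_a(x)=x+\tau\theta^{-1}h(x,a)a$, which multiplies $a$ by $\tau^2$ and acts on $L/\theta L$ as a transvection.

The positive lines in $\CC\otimes_\Ecal L$ form a ball $\BB$, which we give the invariant metric with K\"ahler form $-\sqrt{-1}\,\partial\bar\partial\log h(x,x)$. Let $\BB^\circ\subset\BB$ be the complement of the hyperplanes orthogonal to the roots. We put $\G=\Un(L)/\mmu_6$ and $\BB_\G=\G\bs\BB$, and write $\BB^*_\G$ for the Baily-Borel compactification. The same notation is used for other arithmetic groups.

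\subsection*{The period maps}
Let $\Pi\subset\PP^{12}$ be the space of effective divisors of degree 12 on $\PP^1$ that are semistable, that is, have multiplicities $\le6$. Let $\Pi^\circ$ be the set of reduced ones. To a divisor in $\Pi^\circ$ with equation $\Delta(t)$ one associates the curve $u^6=\Delta(t)$. The differential $dt/u$ spans a positive line in a $\mmu_6$-eigenspace of its cohomology, which can be identified with $\CC\otimes_\Ecal L$. Up to a constant factor, the value of $h$ on $dt/u$ is
\begin{equation}\label{eq:norm}
\int_\CC|\Delta(t)|^{-1/3},
\end{equation}
the integral being taken for the Lebesgue measure. By Deligne and Mostow \cite{DM}, \cite{Mo}, and by Allcock \cite{Al} for the determination of the group, this period map extends to an isomorphism
\begin{equation}\label{eq:DM}
\Pi\git\PGL_2\cong\BB_\G^*.
\end{equation}
The reduced divisors correspond to $\BB^\circ_\G$, those with multiplicities $\le5$ to $\BB_\G$, and the closed orbit of $6(0)+6(\infty)$ to the unique cusp.

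Let $\ell\subset L/\theta L$ be the line spanned by the image of $a_1$, and let $\G'\subset\G$ be its stabilizer. Looijenga proves the following (\cite{Lo}, 2.3--2.7). The group $\G$ is transitive on the lines of $L/\theta L$. The coarse moduli space of connected, simply branched triple covers of genus 4 of a projective line is isomorphic to $\BB^\circ_{\G'}$, in such a way that taking the discriminant becomes the projection to $\BB^\circ_\G$. This isomorphism extends to an open embedding of the coarse space of $\Mcal_4(g^1_3)$ in $\BB_{\G'}$.

\subsection*{Finite triple covers}
A locally free algebra $R$ of rank 3 over a $\CC$-scheme determines a vector bundle $E=(R/\Ocal)^\vee$ of rank two and a section $\phi$ of $\Sym^3E\otimes(\det E)^{-1}$, namely the cubic map $w\mapsto w\wedge w^2$ on $R/\Ocal$. This is an equivalence between such algebras and such pairs $(E,\phi)$, and it respects discriminants (\cite{Mi}; see also \cite{De2}, \S4.1). The \'etale algebras correspond to the nondegenerate binary cubics. These form a single $\GL_2$-orbit with stabilizer $\Scal_3$.

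Let $\Tcal$ be the stack of connected finite flat triple covers of the fixed line $\PP^1$ whose discriminant lies in $\Pi$. By Deopurkar (\cite{De}, Thm.\ A and \S5), $\Tcal$ is a smooth irreducible Deligne-Mumford stack that is proper over $\Pi$. We denote its coarse space by $T$ and form the Stein factorization
\[
T\to N\to\Pi.
\]
Over $\Pi^\circ$, each of $\Tcal$, $T$ and $N$ is the classical Hurwitz space $N^\circ$. So $N$ is the normalization of $\Pi$ in $N^\circ$, and $\PGL_2$ acts on it. Since $N\to\Pi$ is finite, the good quotient $N\git\PGL_2$ exists. This quotient and $\BB^*_{\G'}$ are both normal and finite over \eqref{eq:DM}, and by Looijenga's theorem they agree over $\BB^\circ_\G$. Hence
\begin{equation}\label{eq:N}
N\git\PGL_2\cong\BB^*_{\G'}.
\end{equation}
As we shall see, $T\to N$ is not an isomorphism. Our task is to find the moduli problem that is solved by $N$.

\section{Trigonal curves of arithmetic genus four}

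\subsection*{Cubic forms on a coherent sheaf}
Let $S$ be a scheme of finite type and $P\to S$ a smooth family of projective rational curves. By a \emph{cubic form} on $P/S$ we mean a pair $(E,\phi)$, where $E$ is an $S$-flat coherent sheaf on $P$ that has rank two on every fiber and is locally generated by three elements, and $\phi$ is a section of $\Sym^3E\otimes(\det E)^{-1}$. Locally on $P$ there is a resolution
\[
0\to\Ocal\xrightarrow{v}\Ocal x\oplus\Ocal y\oplus\Ocal z\to E\to0.
\]
It trivializes $\det E$, so that $\phi$ is represented by a ternary cubic $c$. The scheme $\PP(E)=\operatorname{Proj}\Sym E$ is locally the hypersurface $v=0$ in $\PP^2\times P$. In it, $\phi$ defines a subscheme $X$, locally given by $v=c=0$. We write $\pi:\PP(E)\to P$ and $f:X\to P$ for the projections.

The discriminant of the restriction of a ternary cubic $c$ to the line $v=0$ is a regular function of $(c,v)$ for $v\ne0$, and hence a polynomial $\check c(v)$. It is the classical equation of the dual curve, and is homogeneous of degree 6 in $v$. The functions $\check c(v)$ patch to a section $\Delta$ of $(\det E)^2$, because they give the usual discriminant on the fiberwise dense open set where $E$ is locally free.

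We call $(E,\phi)$ \emph{semistable} if on every fiber of $P/S$ the sheaf $E$ has degree 6, $H^1(E\otimes\omega_P)=0$, and $\Delta$ vanishes nowhere to order greater than 6. When $S$ is a point, we then call $f:X\to P$ a \emph{semistable trigonal curve}. We call it \emph{stable} if the zeros of $\Delta$ have order $\le5$.

Let us describe such a curve over a point $p\in P$ with local coordinate $t$. If $E$ is free at $p$, then $\phi$ is not divisible by $t^2$, since $\Delta$ is quartic in $\phi$. So the fiber is either finite or a line that is a reduced component of $X$. If $E$ is not free at $p$, write $v=t^kv_0$ with $k\ge1$ and $v_0(p)\ne0$. Then $\Delta=t^{6k}\check c(v_0)$, and so $k=1$ and $\check c(v_0)$ is a unit. In that case the fiber is a reduced plane cubic, to which three unramified sheets are attached by nodes at three collinear points. We see that $X$ is reduced with planar singularities, and that $f$ defines a $g^1_3$ on $X$ without base points.

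\begin{lemma}\label{lemma:dictionary}
A semistable trigonal curve is connected and has arithmetic genus 4. The construction above is an equivalence between semistable cubic forms on $P/S$ and proper morphisms $X\to P$, with $X$ flat over $S$, whose fibers over the points of $S$ are semistable trigonal curves.
\end{lemma}
\begin{proof}
The local equation of $\PP(E)$ shows that $R\pi_*\Ocal(n)=\Sym^nE$ for $n\ge0$, that $\omega_\pi=\Ocal(-2)\otimes\pi^*\det E$, and that $R\pi_*\omega_\pi=\Ocal_P[-1]$. The scheme $X$ is fiberwise a Cartier divisor on $\PP(E)$, hence flat over $S$. Adjunction gives an exact sequence
\[
0\to\omega_\pi\xrightarrow{\phi}\Ocal(1)\to\omega_{X/P}\to0.
\]
Therefore $R^1f_*\omega_{X/P}=0$, and we have an exact sequence
\begin{equation}\label{eq:trace}
0\to E\to f_*\omega_{X/P}\xrightarrow{\tr}\Ocal_P\to0.
\end{equation}
When $S$ is a point, this gives $\chi(\omega_X)=3$ and $h^1(\omega_X)=1+h^1(E\otimes\omega_P)$. So the genus is 4, and our condition on $H^1$ says precisely that $X$ is connected.

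By \eqref{eq:trace}, the morphism $f$ determines $E$ and the surjection $f^*E\to\omega_{X/P}$, hence the embedding $X\subset\PP(E)$, and hence $\phi$ up to a unit on $P$. The unit is fixed by the requirement that the residue isomorphism $\Ocal_X(1)\cong\omega_{X/P}$ defined by $\phi$ be the tautological one. So our functor is fully faithful.

Conversely, let $f:X\to P$ be a family as in the statement, and define $E$ as the kernel of the trace. Since $R^1f_*\omega_{X/P}$ vanishes over every point of $S$, the sheaf $f_*\omega_{X/P}$ is $S$-flat and commutes with base change. The trace is surjective, so the same holds for $E$. It follows that $X$ embeds in $\PP(E)$. Let $I$ be its ideal sheaf. Over a point of $S$ we have $I(3)\cong\pi^*\det E$, so the same base change argument shows that $\pi_*I(3)$ is a line bundle which generates $I(3)$. Let $\phi$ be a local generator. Its residue isomorphism differs from the tautological one by a unit $u$ of $f_*\Ocal_X$, and $uE=E$ by \eqref{eq:trace}. So $u$ acts on $f_*\omega_{X/P}/E$ as a unit $u_0$ of $\Ocal_P$. By duality, $f_*\Ocal_X$ is identified by the trace pairing with the dual of $f_*\omega_{X/P}$, and so $u=u_0$. We can thus normalize $\phi$ in a unique way, and the normalized local forms patch.
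\end{proof}

Let $\Kcal$ be the stack of semistable cubic forms on the fixed line $\PP^1$. The sheaves $E$ that occur form a bounded family, and $\Sym^3E$ is flat over the base. So $\Kcal$ is open in a stack that is affine and of finite type over a quasi-compact open substack of the stack of coherent sheaves on $\PP^1$. It is therefore an algebraic stack of finite type with affine diagonal. It contains $\Tcal$ as the open substack where $E$ is locally free. By Lemma \ref{lemma:dictionary},
\[
\Mss:=[\Kcal/\PGL_2]
\]
is the moduli stack of semistable trigonal curves.

A smooth genus 4 curve $X$ with a pencil $P$ of degree 3 defines a point of this stack, namely the incidence curve in $X\times P$. That curve is $X$ itself if $P$ has no base point. Otherwise it is $X$ with a copy of $P$ attached at the base point, as in \cite{Lo}.

\subsection*{The local types}
Put $O=\CC[[t]]$. We classify the cubic forms over $O$ whose discriminant has order $m\le6$, beginning with those for which $E$ is free. They correspond to orders $R$ in a normal cubic $O$-algebra $\tilde R$. The following is a special case of the analysis of crimps in \cite{De}, \S7.

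\begin{lemma}\label{lemma:orders}
Apart from the orders of type D below, $\tilde R$ contains only finitely many orders with $m\le6$. The orders with $m=6$ are:
\begin{itemize}
\item[(A)] $R\cong O\times O[y]/(y^2-t^6)$, in $\tilde R=O^3$;
\item[(C)] $R=O+t\tilde R$, in $\tilde R=\CC[[t^{1/3}]]$;
\item[(D)] $R_w=O+Otw+t^2\tilde R$, in $\tilde R=O^3$, where $[w]$ runs over the projective line of $\tilde R/(O+t\tilde R)$.
\end{itemize}
\end{lemma}
\begin{proof}
The cubic form $\tilde\phi$ of $\tilde R$ is equivalent to $xy(x+y)$, $x(y^2-tx^2)$ or $y^3-tx^3$. Its discriminant has order $m_0=0$, $1$ or $2$ respectively. A submodule of finite colength of $\tilde R$ that contains $O$ has the form
\[
R=O+Ot^kw+t^{k+n}\tilde R,
\]
with $w$ primitive in $\tilde R/O$. It is determined by $k$, $n$ and the class of $w$ in $\PP^1(O/t^n)$. It is a ring if and only if $t^{2k}w^2\in R$, that is, $t^k\tilde\phi(w)\equiv0\bmod t^n$. In that case $m=m_0+4k+2n$.

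If $k=0$, then $w$ is a zero of $\tilde\phi$ modulo $t^n$. A simple zero modulo $t$ lifts uniquely, and the multiple zeros of the three forms above do not lift modulo $t^2$. This gives finitely many orders, and those with $m=6$ are of type A. If $k=1$, then either $n=0$, which gives one order (of type C when $m=6$), or $n=1$ and $m_0=0$, which gives type D.
\end{proof}

We say that a germ is of \emph{type D} if it is some $R_w$ or if $E$ has torsion. All of these occur in the family
\begin{equation}\label{eq:model}
\begin{aligned}
v&=(t-s)z-\alpha x-\beta y,\\
c&=x^3+y^3+e_1xyz+(e_2x+e_2'y)z^2+e_3z^3,
\end{aligned}
\end{equation}
with parameters $(\alpha,\beta)$, $s$ and $e=(e_1,e_2,e_2',e_3)$. We call the member at the origin the \emph{central germ}. Its fiber over $t=0$ consists of three concurrent lines. Let $\Gm$ act by scaling $z$, and let $\Scal_3$ act by $(x,y)\mapsto(\tau^2x,\tau^4y)$ and $(x,y)\mapsto(-y,-x)$. This makes \eqref{eq:model} a $\Gm\times\Scal_3$-equivariant family, in which $\Gm$ has the weights
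\begin{equation}\label{eq:weights}
-1,-1\ \text{ on }(\alpha,\beta),\qquad 0\ \text{ on }s,\qquad 1,2,2,3\ \text{ on }e.
\end{equation}

\begin{lemma}\label{lemma:model}
The family \eqref{eq:model} has the following properties.
\begin{itemize}
\item[(i)] Every germ with torsion is isomorphic to a member with $\alpha=\beta=s=0$. The automorphism group of such a member is the stabilizer of $e$ in $\Gm\times\Scal_3$.
\item[(ii)] The members with $s=0$, $e=0$ and $(\alpha,\beta)\ne0$ are the $R_w$, and $(\alpha:\beta)\mapsto[w]$ is a bijection.
\item[(iii)] The family is a miniversal deformation of the central germ.
\end{itemize}
The subfamilies $\alpha=\beta=s=0$ and $s=0$, $e=0$ are constant away from $t=0$.
\end{lemma}
\begin{proof}
(i) We have seen that $E\cong Ox\oplus Oy\oplus\CC z$ and that $c$ is nondegenerate modulo $z$. By Hensel's lemma we may take $c\equiv x^3+y^3$ modulo $z$. The other coefficients are constants, since $tz=0$. A unique substitution $x\mapsto x+\lambda z$, $y\mapsto y+\mu z$ removes the terms $x^2z$ and $y^2z$. The same uniqueness shows that an isomorphism between two such normal forms lies in $\Gm\times\Scal_3$.

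(ii) Here $E$ is the lattice spanned by $x$, $y$ and $t^{-1}(\alpha x+\beta y)$, and $\det E$ is trivialized by $t^{-1}x\wedge y$. So
\[
\phi=\big((tx)^3+(ty)^3\big)\otimes(tx\wedge ty)^{-1}.
\]
This is nondegenerate on the lattice spanned by $tx$ and $ty$, which is therefore dual to $\tilde R/O$. As $(\alpha:\beta)$ varies, $E^\vee$ runs once through the submodules of colength one of $t(\tilde R/O)$. The last assertion of the lemma is clear from this and from (i).

(iii) The first order deformations of $E=O^2\oplus\CC z$ are classified by $\operatorname{Ext}^1(E,E)=E/tE$, which accounts for $\alpha$, $\beta$ and $s$. Those of $(E,\phi)$ that are trivial on $E$ form the cokernel of the map $\operatorname{End}(E)\to\Sym^3E$ given by the infinitesimal action on $\phi$. We have $\Sym^3E=\Sym^3(O^2)\oplus z\,\CC[x,y,z]_2$. The summand $\operatorname{End}(O^2)$ maps onto $\Sym^3(O^2)$, the summand $\operatorname{Hom}(O^2,\CC z)$ maps onto the span of $x^2z$ and $y^2z$, and $\operatorname{End}(\CC z)$ maps to zero. So $xyz$, $xz^2$, $yz^2$, $z^3$ is a basis of the cokernel, and the Kodaira-Spencer map is an isomorphism. As the base is smooth, the family is miniversal.
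\end{proof}

Away from its discriminant, a cubic form is an \'etale triple cover, which deforms uniquely over an Artin ring. By formal gluing, the deformation functor of a point of $\Kcal$ is therefore the product of those of its germs at the zeros of $\Delta$. These are unobstructed, since $v$ and $c$ can always be lifted, and torsion disappears under a general deformation of $v$. We conclude:

\begin{corollary}\label{cor:smooth}
The stack $\Kcal$ is smooth and contains $\Tcal$ as a dense open substack. In particular it is irreducible.
\end{corollary}

\section{The Baily-Borel compactification}
Recall from \cite{Alp} that a morphism $q$ from an algebraic stack of finite type to a variety is a \emph{good moduli space} if $q_*$ is exact on quasi-coherent sheaves and $q_*\Ocal=\Ocal$. This property is \'etale local on the target. It implies that $q$ is universal for maps to varieties, and that every fiber of $q$ contains exactly one closed point. The basic example is $[W/G]\to W\git G$, with $W$ affine and $G$ reductive.

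\subsection*{The fibers over the normalization}
By Corollary \ref{cor:smooth}, the stack $\Kcal$ is normal and contains $N^\circ$ as a dense open subset. So the discriminant $\Kcal\to\Pi$ lifts to a $\PGL_2$-equivariant morphism
\[
q:\Kcal\to N.
\]
Call two points of $\Kcal$ \emph{equivalent} if they have the same set of points of type D and are isomorphic over the complement of that set. Call a point of $\Kcal$ \emph{minimal} if all its germs of type D are central.

\begin{lemma}\label{lemma:fibers}
The fibers of $q$ are the equivalence classes. Consider a class with $k$ points of type D, and let $H$ be the finite automorphism group of the cubic form on the complement of these points.
\begin{itemize}
\item[(i)] The class contains a unique minimal point $\xi$. It lies in the closure of every point of the class. Its automorphism group is $\Gm^k\times H$, and all other points of the class have an automorphism group of dimension $<k$.
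\item[(ii)] The groupoid of points of $\Tcal$ in the class is that of the action of $H$ on $(\PP^1)^k$, the product of the lines that parametrize the orders $R_w$.
\end{itemize}
\end{lemma}
\begin{proof}
Every germ of type D is a trivial cover away from $t=0$, connects the three sheets, and has $m=6$. So we obtain all members of a class by inserting arbitrary germs of type D at the $k$ points. This gives (ii). By Lemma \ref{lemma:model}, every permutation of the sheets extends to the central germ, so that $\xi$ is unique. That lemma also gives the assertions on automorphisms. Letting $e$ or $(\alpha,\beta)$ tend to zero specializes any member of the class to $\xi$. This proves (i) and shows that $q$ is constant on the class.

The complement of a given divisor has only finitely many \'etale triple covers. So by Lemma \ref{lemma:orders}, only finitely many classes have a given discriminant. Each of them meets $T$ in the image of some $(\PP^1)^k$, which is compact and connected. These images are therefore the connected components of a fiber of $T\to\Pi$, that is, they are fibers of $T\to N$.
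\end{proof}

\subsection*{The good moduli space}
We use the slice theorem of Alper, Hall and Rydh (\cite{AHR}, Thms.\ 1.1 and 1.2) in the following form. Let $\xi$ be a closed point, with reductive automorphism group $G$, of a smooth stack of finite type with affine diagonal. Let $V$ be its space of first order deformations. Then there are a smooth affine $G$-variety $W$ with a fixed point $o$, and an affine \'etale morphism from $[W/G]$ to the stack that takes $o$ to $\xi$ and induces the identity on $G$. Moreover, there is an equivariant map $(W,o)\to(V,0)$ that is the pull-back of an \'etale map $W\git G\to V\git G$.

\begin{proposition}\label{prop:good}
The morphism $q:\Kcal\to N$ is a good moduli space.
\end{proposition}
\begin{proof}
Let $\xi$ be a minimal point. By Lemma \ref{lemma:fibers} it is closed, with automorphism group $G=\Gm^k\times H$. Choose $W$ as above, put $W_0=W\git G$, and let $o_0\in W_0$ be the image of $o$. The composite $[W/G]\to\Kcal\to N$ factors through a morphism $\psi:W_0\to N$. It suffices to prove that after shrinking $W_0$ about $o_0$, the map $\psi$ is \'etale and $[W/G]\cong\Kcal\times_NW_0$.

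By Lemma \ref{lemma:model} and \eqref{eq:weights}, we have a decomposition into $G$-modules
\[
V=V^0\oplus\bigoplus_{i=1}^k(V_i^-\oplus V_i^+).
\]
The $i$th factor $\Gm$ has weights $-1,-1$ on $V_i^-$, has weights $1,2,2,3$ on $V_i^+$, and acts trivially on the other summands. Let $V'\subset V$ be the open set where the component in $V_i^-$ is nonzero for every $i$, and let $W'\subset W$ be its preimage. This is the semistable locus for a character of $G$, and the torus acts freely on it. So
\[
\rho:W'/G\to W_0
\]
is projective. A fiber of the quotient map of $V_i^-\oplus V_i^+$ by $\Gm$ is either a single free orbit with nonzero component in $V_i^-$, or the union $V_i^-\cup V_i^+$. It follows that $\rho$ is surjective and birational, and that
\begin{itemize}
\item[$(*)$] if $\rho^{-1}(u)$ has dimension $d$, then some point of $W$ over $u$ has a stabilizer of dimension $d$.
\end{itemize}

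\emph{Step 1: the fiber $Z=\rho^{-1}(o_0)$.}
Put $V^-=\bigoplus_iV_i^-$. Inserting at each point of type D the subfamily $s=0$, $e=0$ of \eqref{eq:model} defines a morphism $[V^-/G]\to\Kcal$. We claim that it lifts to an equivariant map $(V^-,0)\to(W,o)$. The pull-back of $[W/G]$ to $V^-$ is an affine $G$-scheme $Y$, \'etale over $V^-$, with a fixed point over $0$. Taylor expansion at this point takes every weight vector in $\CC[Y]$ to a homogeneous polynomial on $V^-$, and so defines an equivariant section of $Y\to V^-$. This gives a lift $[V^-/G]\to[W/G]$. The lift comes from an equivariant map, because $G$-torsors over $V^-$ are trivial and all morphisms $V^-\to G$ are constant.

The composite $V^-\to W\to V$ is equivariant and has injective differential at $0$. In view of the weights, it is a linear automorphism of $V^-$ that preserves each $V_i^-$. Hence $Z=(\PP^1)^k/H$. By Lemmas \ref{lemma:model}(ii) and \ref{lemma:fibers}(ii), the points of $[W'/G]$ over $o_0$ map bijectively onto the points of $\Tcal$ over $q(\xi)$, and their automorphism groups are preserved.

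\emph{Step 2: $\psi$ is \'etale at $o_0$.}
Since $\rho$ is proper and $\Tcal$ is open in $\Kcal$, we may shrink $W_0$ so that $[W'/G]$ maps to $\Tcal$. This is an \'etale morphism of Deligne-Mumford stacks. By Step 1, the induced map $W'/G\to T$ is a local analytic isomorphism at every point of the compact set $Z$, and is injective on $Z$. It is therefore an open embedding on a neighborhood of $Z$. We may take this neighborhood to be $\rho^{-1}\Omega$, for an analytic neighborhood $\Omega$ of $o_0$.

Now $\rho$ is surjective and $Z$ maps onto the full fiber of $T\to N$ over $q(\xi)$. So $o_0$ is the only point of $\Omega$ over $q(\xi)$. Since $T\to N$ is an isomorphism over $N^\circ$, the map $\psi|\Omega$ is also injective over $N^\circ$. Thus the germ of $\psi$ at $o_0$ is a finite map of degree one between normal germs of the same dimension, and hence an isomorphism. We shrink $W_0$ so that $\psi$ is \'etale.

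\emph{Step 3: the morphism $j:[W/G]\to\Kcal\times_NW_0$ is an isomorphism.}
It is representable, separated and \'etale. Over $N^\circ$ the group $G$ acts freely on $W$, so that the source and the target both equal $\psi^{-1}N^\circ$ there. This open part is dense in the target, and so $j$ is an open embedding.

Let $u\in W_0$, and suppose that the class $q^{-1}(\psi(u))$ has $d$ points of type D. Then $\rho^{-1}(u)$ is a nonempty open subset of the fiber of $T\to N$ over $\psi(u)$. By Lemma \ref{lemma:fibers}(ii) it has dimension $d$. By $(*)$, the image of $j$ contains a point over $u$ whose automorphism group has dimension $d$. By Lemma \ref{lemma:fibers}(i) this is the minimal point, and the image of $j$, being open, contains the whole fiber. So $j$ is surjective.
\end{proof}

We can now complete Looijenga's isomorphism.

\begin{theorem}\label{thm:main}
The stack $\Mss$ of semistable trigonal curves of arithmetic genus 4 is smooth and irreducible, and the period map $\Mcal_4(g^1_3)\to\BB_{\G'}$ extends to a good moduli space
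\[
\Mss\to\BB^*_{\G'}.
\]
The preimage of $\BB_{\G'}$ is the Deligne-Mumford stack of stable trigonal curves, and $\BB_{\G'}$ is its coarse moduli space. There are exactly four cusps, and the closed points over them are:
\begin{itemize}
\item[(CC)] the curve $t_0t_1(t_0y_1^3-t_1y_0^3)=0$ in $\PP^1\times\PP^1$, projected to $(t_0:t_1)$;
\item[(AA)] the same curve, projected to $(y_0:y_1)$;
\item[(AD)] three copies of $\PP^1$, two of which meet in an $A_5$-singularity over $0$, attached over $\infty$ to three concurrent lines in a plane;
\item[(DD)] three copies of $\PP^1$, attached to three concurrent lines in a plane over $0$ and likewise over $\infty$.
\end{itemize}
\end{theorem}
\begin{proof}
Smoothness and irreducibility follow from Corollary \ref{cor:smooth}. Consider the morphisms
\[
[\Kcal/\PGL_2]\to[N/\PGL_2]\to N\git\PGL_2\cong\BB^*_{\G'},
\]
where the isomorphism is \eqref{eq:N}. For each of them the direct image is exact and preserves the structure sheaf. For the first this follows from Proposition \ref{prop:good} by flat base change. So the composite is a good moduli space. It agrees with the period map on the simply branched covers, and hence on all of $\Mcal_4(g^1_3)$. Over the divisors with multiplicities $\le5$ there are no points of type D, so that $\Kcal=\Tcal$ and $T=N$ there. As $\PGL_2$ acts properly on these divisors, the second assertion follows.

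Since $N\to\Pi$ is finite, the cusps correspond to the $\PGL_2$-orbits in $N$ that lie over the orbit of $6(0)+6(\infty)$. So they correspond to the isomorphism classes of minimal curves with this discriminant. The monodromy about a point of type C is a 3-cycle, and about a point of type A or D it is trivial. The possible pairs of types are therefore CC, AA, AD and DD. In case AA, connectedness forces the two singular points to join different pairs of sheets. In each case the curve is then unique up to isomorphism, and it is the one listed.
\end{proof}

By Lemma \ref{lemma:fibers}(ii), the finite triple covers with discriminant $6(0)+6(\infty)$ have one modulus in case AD and two moduli in case DD. The curves with a plane cubic as a fiber are what contracts these families.

\subsection*{The toroidal compactification}
If we let the base degenerate instead, then finite covers do suffice. Let $\overline{\mathcal H}$ be Deopurkar's stack of weighted admissible triple covers of genus 4 with weight $\frac16+\eps$, for small $\eps>0$. Here the base is an orbinodal curve of genus zero and at most five branch points coincide. This is a smooth, proper, irreducible Deligne-Mumford stack with a projective coarse space (\cite{De}, Thm.\ B and \S5). It is also the main tool of \cite{DH}.

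\begin{proposition}\label{prop:toroidal}
The coarse space of $\overline{\mathcal H}$ is the toroidal compactification of $\BB_{\G'}$.
\end{proposition}
\begin{proof}
The discriminant maps this normal variety to Hassett's space of 12 unordered points of weight $\frac16+\eps$. By Lemma \ref{lemma:orders} this map is finite. Gallardo, Kerr and Schaffler (\cite{GKS}, Thm.\ 1.1) proved that the Deligne-Mostow period map identifies Hassett's space with the toroidal compactification of $\BB_\G$. The toroidal compactification of $\BB_{\G'}$ is also normal and finite over it, and the two covers agree over $\BB^\circ_\G$.
\end{proof}

\section{The residual involution}
Let $\iota$ be the involution of $\Mcal_4(g^1_3)$ that replaces a pencil by its residual pencil. A general curve of genus 4 has two distinct pencils and no automorphisms. So $\iota$ defines a nontrivial birational involution of $\BB_{\G'}$.

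\subsection*{A symmetric K\"ahler potential}
A general curve of genus 4 is given by a polynomial $F(t,y)$ of bidegree $(3,3)$, and its pencils are the two projections. Their discriminants $\Delta_1(t)$ and $\Delta_2(y)$ define reduced divisors of degree 12.

\begin{lemma}\label{lemma:fubini}
There is a constant $\kappa>0$ such that for all such $F$,
\[
\kappa\int_\CC|\Delta_1|^{-1/3}=\int_{\CC^2}|F|^{-4/3}=\kappa\int_\CC|\Delta_2|^{-1/3}.
\]
\end{lemma}
\begin{proof}
For a nondegenerate binary cubic $g$, the integral $\int_\CC|g(y)|^{-4/3}$ converges. It is $\SL_2(\CC)$-invariant, because the real Jacobian of $y\mapsto(ay+b)/(cy+d)$ is $|cy+d|^{-4}$. Replacing $g$ by $\lambda g$ multiplies it by $|\lambda|^{-4/3}$. The function $|\disc g|^{-1/3}$ has the same two properties, and the nondegenerate cubics form one orbit of $\CC^\times\times\SL_2(\CC)$. So $\int_\CC|g|^{-4/3}=\kappa|\disc g|^{-1/3}$ for some constant $\kappa$. Now apply Fubini's theorem in both orders.
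\end{proof}

Call an open subset of a ball quotient \emph{regular} if its complement is a proper analytic subset and the ball is unramified over it. The following lemma is standard.

\begin{lemma}\label{lemma:rigid}
Let $\G_1,\G_2\subset\aut(\BB)$ be lattices. A biholomorphic isometry $\psi:U_1\to U_2$ between regular open subsets of $\BB_{\G_1}$ and $\BB_{\G_2}$ is induced by some $g\in\aut(\BB)$ with $g\G_1g^{-1}=\G_2$.
\end{lemma}
\begin{proof}
Let $p_i:\BB\to\BB_{\G_i}$ be the projections. Since $\aut(\BB)$ is transitive on unitary frames, a local lift of $\psi$ is the restriction of some $g\in\aut(\BB)$. The identity $p_2g=\psi p_1$ then holds on all of the connected set $p_1^{-1}U_1$. So for $\g\in\G_1$ we have $p_2g\g g^{-1}=p_2$, which means that $g\g g^{-1}\in\G_2$. The same argument applies to $\psi^{-1}$ and $g^{-1}$.
\end{proof}

\subsection*{The normalizer of $\G'$}
Let $L'\subset L$ be the preimage of $\ell^\perp\subset L/\theta L$. So
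\[
L'=\{x\in L: h(x,a_1)\in3\Ecal\}=\Ecal a_1\oplus(a_1^\perp\cap L),
\]
and $a_1,\theta a_2,a_3,\dots,a_{10}$ is a basis of $L'$. We put $\hat\G=\Un(L')/\mmu_6$. An element of $\Un(L)$ preserves $\ell$ if and only if it preserves $L'$. So $\G'$ is the stabilizer of $L$ in $\hat\G$. The group $\hat\G$ also contains the reflection of order two in $a_1$,
\[
\sigma(x)=x+\tfrac23h(x,a_1)a_1.
\]
As $\sigma(a_2)=a_2+2\theta^{-1}a_1$, we have $\sigma L\ne L$, and so $L\cap\sigma L=L'$.

\begin{lemma}\label{lemma:normalizer}
We have $\hat\G=\G'\sqcup\G'\sigma$, and $\hat\G$ is the normalizer of $\G'$ in $\aut(\BB)$.
\end{lemma}
\begin{proof}
The dual of $L'$ with respect to $\theta^{-1}h$ is $L''=L+\Ecal\theta^{-1}a_1$, and $L''/L'$ is an $\FF_3$-vector space with basis $a_2$, $\theta^{-1}a_1$. So there are four lattices strictly between $L'$ and $L''$, and $\Un(L')$ permutes them. Two of them contain $\theta^{-1}a_1$ and $a_2+\theta^{-1}a_1$ respectively. These vectors have norms $-1$ and $-2$, so that those two lattices are not isometric to $L$. The orbit of $L$ is therefore $\{L,\sigma L\}$, which proves the first assertion. In particular, $\hat\G$ normalizes $\G'$.

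Let $g$ be a unitary transformation of $\CC\otimes_\Ecal L$ whose class normalizes $\G'$. Note that the triflection in a root lies in $\G'$ if and only if that root lies in $L'$. We claim that $g$ takes every root $a\in L'$ to a scalar multiple of a root in $L'$. Indeed, $\lambda gs_ag^{-1}\in\Un(L)$ for some scalar $\lambda$. As $\lambda$ is an eigenvalue of multiplicity nine of this element, it lies in $\QQ(\theta)$ and is a unit of $\Ecal$. So the reflection $gs_ag^{-1}$ itself preserves $L$. It has the form
\[
x\mapsto x+(\tau^2-1)\frac{h(x,u)}{h(u,u)}u,
\]
with $u\in L$ primitive and proportional to $ga$. Since $h(L,u)=\theta\Ecal$, the negative integer $h(u,u)\in3\ZZ$ divides 3. So $u$ is a root, and $u\in L'$ because $s_u\in\G'$.

Rescale $g$ so that $ga_1$ is a root. Suppose that $a,b\in L'$ are roots with $|h(a,b)|^2\in\{3,9\}$ and that $ga$ is a root. Write $gb=\lambda b'$ with $b'$ a root and $|\lambda|=1$. Then $h(ga,b')$ and $h(a,b)$ have the same absolute value. An element of $\Ecal$ of norm 3 or 9 is unique up to a unit, so $\lambda\in\mmu_6$ and $gb$ is a root as well.

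The vector $\nu=a_1+\theta a_2-2a_3-\theta a_4+a_5$ is orthogonal to $a_1,\dots,a_5$, and $h(\nu,a_6)=\theta$. So $b=a_1+\nu$ is a root with $h(b,a_1)=-3$ and $h(b,a_6)=\theta$. By the preceding paragraph, $g$ takes each of $a_1,b,a_3,\dots,a_{10}$ to a root in $L'$. These vectors span $L'$. Hence $gL'\subset L'$, and since $g$ is unitary, $g\in\Un(L')$.
\end{proof}

\subsection*{Comparison with Kond\=o's period map}
Kond\=o \cite{Ko} associates with $F$ the K3 surface $z^3=F(t,y)$ and its 2-form $\omega=dt\wedge dy/z^2$. This form spans a positive line in a $\mmu_3$-eigenspace of $H^2$, on which the hermitian intersection form has signature $(1,9)$. Let $\BB_K$ be the associated ball. He proves that this period map identifies a Zariski open subset of $\Mcal_4$ with a Zariski open subset of $\G_K\bs\BB_K$, for a certain arithmetic group $\G_K\subset\aut(\BB_K)$.

\begin{theorem}\label{thm:involution}
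The residual involution is induced by $\sigma$. In particular it is an isometry, and it extends to $\BB_{\G'}$ and to its Baily-Borel and toroidal compactifications. Every biholomorphic isometry between regular open subsets of $\BB_{\G'}$ is a restriction of $\iota$ or of the identity.

Moreover, there is an isomorphism $\BB\cong\BB_K$ that takes $\hat\G$ to $\G_K$, and takes the induced birational map $\Mcal_4\dashrightarrow\BB_{\hat\G}$ to Kond\=o's period map.
\end{theorem}
\begin{proof}
The two projections define two dominant maps from the space of general forms $F$ to $\BB_{\G'}$, and these differ by $\iota$. By \eqref{eq:norm} and Lemma \ref{lemma:fubini}, both pull back the K\"ahler form to
\begin{equation}\label{eq:potential}
-\sqrt{-1}\,\partial\bar\partial\log\int_{\CC^2}|F|^{-4/3}.
\end{equation}
So $\iota$ is an isometry on a regular open subset. By Lemmas \ref{lemma:rigid} and \ref{lemma:normalizer}, every such isometry is induced by $1$ or by $\sigma$. As $\iota$ is nontrivial, it is induced by $\sigma$. This proves the first part.

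Passing to the quotient by $\iota$, we obtain an isomorphism from a Zariski open subset of $\Mcal_4$ onto one of $\BB_{\hat\G}$. The integral of $\omega\wedge\bar\omega$ over the K3 surface is a constant times $\int_{\CC^2}|F|^{-4/3}$. So Kond\=o's period map also pulls back the K\"ahler form to \eqref{eq:potential}. The two maps therefore differ by a biholomorphic isometry between regular open subsets of $\BB_{\hat\G}$ and $\G_K\bs\BB_K$, and Lemma \ref{lemma:rigid} applies once more.
\end{proof}

Remark 2.11 of \cite{Lo} observes that one would expect $\iota$ to come from the reflection in a $(-6)$-vector, but that such a reflection does not preserve $L$. The expectation is right after all, once $L$ is replaced by $L'$.

\begin{corollary}\label{cor:thetanull}
There exist vectors $\eps\in L$ with $h(\eps,\eps)=-6$ whose image spans $\ell$. For each of them, the reflection $x\mapsto x+\frac13h(x,\eps)\eps$ induces $\iota$, and its mirror maps onto the closure of the thetanull divisor in $\BB_{\G'}$.
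\end{corollary}
\begin{proof}
A suitable $\G$-translate of $a_1+a_2$ is such a vector. We have $\eps\in L'\ssm\theta L$, and $h(x,\eps)\in3\Ecal$ holds for $x\in L$ precisely when $x\in L'$. So the reflection preserves $L'$ but not $L$, and hence lies in $\G'\sigma$. The image of its mirror is an irreducible divisor that is fixed pointwise by $\iota$. This divisor meets $\BB^\circ_{\G'}$: the vector $\eps$ is not proportional to a root, because 2 is not a norm from $\QQ(\theta)$. The curves with nontrivial automorphisms have codimension at least two in $\Mcal_4$. So a general point of our divisor is a nonhyperelliptic curve without automorphisms, whose pencil must then equal its residual pencil. This condition defines the thetanull divisor, which is irreducible.
\end{proof}

Thus $\BB_{\G'}$ is a Hecke correspondence on $\BB_\G$, with $\iota$ in the role of the Fricke involution. This has a consequence of Torelli type.

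\begin{corollary}
A general curve of genus 4 is determined by the projective equivalence classes of the discriminants of its two pencils.
\end{corollary}
\begin{proof}
By Theorem \ref{thm:involution}, the pair of discriminants is given by the finite map $\BB_{\G'}\to\BB_\G\times\BB_\G$ induced by $x\mapsto(x,\sigma x)$. Its degree onto its image is the index of $\G'$ in $\G\cap\sigma\G\sigma$. Suppose that $\sigma\g\sigma=\lambda\g'$ with $\g,\g'\in\Un(L)$ and $\lambda$ a scalar. Then $\lambda\in\QQ(\theta)$, and taking determinants shows that $\lambda$ is a unit. So $\g$ preserves $L\cap\sigma L=L'$, and the index is one.
\end{proof}

\begin{remark}
We have extended $\iota$ to the moduli space $\BB^*_{\G'}$, but make no claim about lifting it to the stack $\Mss$. Its action on the cusps can nevertheless be read off from curves. If both discriminants of a form of bidegree $(3,3)$ are semistable, then by continuity $\iota$ exchanges the two points of $\BB^*_{\G'}$ that the form defines. So $\iota$ exchanges the cusps CC and AA. Both projections of $t_0^3y_1^3=t_1^3y_0^3$ have two points of type D, so $\iota$ fixes DD, and hence also AD. Kond\=o's ball quotient therefore has three cusps, in agreement with the lattice-theoretic count in \cite{CJL}.
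\end{remark}

\end{document}
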